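# Hyperbolic chaos from Pauli blocking: fixed targets and the free gas

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The variational dynamics of noninteracting fermions in Gaussian packets of fixed width is treated analytically. For a sufficiently dilute fixed target and any energy below the Pauli barrier, the entire set of trapped orbits is proved to be hyperbolic, and the fractal dimension, escape rate and Lyapunov exponent are derived. This energy range is sharp: just above the barrier elliptic orbits appear, and two target fermions suffice for chaos. Hyperbolic chaos is also proved without a target, for any number $A\ge2$ of mobile fermions in a large periodic box.

**PACS:** 05.45.-a; 05.30.Fk; 24.10.-i

Exchange symmetry exerts no force, yet it survives in a classical description based on coherent states. Can it generate chaos by itself? Drożdż *et al.* [1] scattered one fermion off a triangle of three others and found numerical signatures of hyperbolic chaos at one energy. More recently, numerical indications of chaos were reported for three identical particles in an elliptic trap [2]. No proof appears to be known, and both settings involve an external agent, either a fixed target or a trap. Here we prove the effect, locate the energy at which hyperbolicity is lost, and show that the external agent can be removed.

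Several tools come from the theory of ordinary forces. Symbolic dynamics is known for separated potentials [3], and escape rates are known for Coulomb centres [4]. We continue orbits from chains of point collisions, which is the anti-integrable method [5], and we use a monotone quadratic form from the theory of hard balls [6]. These works do not cover Pauli blocking, which depends on momentum and deforms the symplectic structure. The new ingredients are a global analysis of the Pauli deflection function and a rigid collision chain whose symbols are exchanges of identical particles.

The model is that of Ref. [1]; see also Ref. [7]. In $d=2$ or $3$ dimensions, with $\hbar$, mass and width equal to one, the state is a determinant of packets

$$\phi_i({\bf r})\propto e^{-({\bf r}-Z_i)^2/2},\qquad Z_i=R_i+iP_i=\sqrt2\,z_i .$$

It evolves according to

$$i\sum_j\frac{\partial^2K}{\partial\bar z_i\,\partial z_j}\,\dot z_j=\frac{\partial H}{\partial\bar z_i},\qquad K=\ln\det\langle\phi_i|\phi_j\rangle . \tag{1}$$

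Here $H$ is the mean kinetic energy less the zero-point energy. For a fixed target only the projectile is varied, and the target energy is subtracted.

We first need the collision of two fermions. Up to a holomorphic factor, which drops out of (1), a packet is $|z\rangle=e^{z\cdot a^\dagger}|0\rangle$. The kinetic energy is $\frac12a^\dagger\!\cdot a-\frac14(a\cdot a+a^\dagger\!\cdot a^\dagger)+\frac d4$. A projectile occupies the state $Q|z\rangle$, where $Q$ projects out the target packets. Their span is invariant under $a$, so $QaQ=Qa$. Hence $\langle a\rangle=z$, $\langle a\cdot a\rangle=z\cdot z$, and

$$H=\tfrac12\left(\langle a^\dagger\!\cdot a\rangle-{\rm Re}\,z\cdot z\right)\ge\tfrac12P^2 . \tag{2}$$

The same expression holds for the relative state $|z\rangle-|-z\rangle$ of a mobile pair, with $z=(z_1-z_2)/\sqrt2$. The centre of mass of the pair moves freely. Writing $s=|z|^2$, we have $K=\ln(e^s-1)$ for one fixed fermion at the origin and $K=\ln\sinh s$ for the pair. Put

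$$n=\langle a^\dagger\!\cdot a\rangle=sK_s,\qquad f=s/n,\qquad v=n-s .$$

Then $H=\frac12(P^2+v)$. In both cases $n$ increases from $1$ and $v$ decreases from $1$ to $0$, so the Pauli barrier has height $1/2$. The pair Hamiltonian and its head-on threshold are known [8].

The variables $X=R/\sqrt f$ and $Y=P/\sqrt f$ are canonical [9]. In them $H=\frac12(n-fu)$, with $n=(X^2+Y^2)/2$ and $u=(X^2-Y^2)/2$. On the shell $H=E=\varepsilon/2$, the following are functions of $n$ alone:

$$u=n\mu,\qquad \mu=\frac{n-\varepsilon}{s},\qquad Y^2=\frac{\varepsilon-v}{f},\qquad G\equiv X^2Y^2=n^2(1-\mu^2).$$

Hamilton's equations read $\dot X=\frac f2(1+u_n)Y$ and $\dot Y=\frac f2(1-u_n)X$. The motion is planar and conserves $L=X\wedge Y$. With $d\tilde t=f\,dt$, and with $\vartheta$ the polar angle of $Y$,

$$\Big(\frac{dn}{d\tilde t}\Big)^2=G-L^2,\qquad \frac{d^2n}{d\tilde t^2}=\frac{G_n}2,\qquad \frac{d\vartheta}{d\tilde t}=-\frac L2(\ln Y^2)_n . \tag{3}$$

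Let a prime denote $s\,d/ds$. Since $\mu'=n_s-\mu$,

$$\frac{G'}{2n^2}=fn_s(1-\mu^2)+\mu(\mu-n_s)=n_s(f-\mu)+(1-fn_s)\mu^2 . \tag{4}$$

Suppose that $0<\varepsilon<1$, so that $0<\mu\le1$ and $s$ is bounded away from zero. For the pair, $\tanh s\le s$ gives $0<n_s\le f<1$. The first form of (4) is then positive for $\mu>f$, and the second is positive for $\mu\le f$. For the fixed fermion, $v=s/(e^s-1)$ and

$$n'=n(1-v),\qquad v'=v(1-n),\qquad (Y^2)'=\frac{vg}f,\qquad g=n+v-1-\varepsilon . \tag{5}$$

Here $g>0$, because $n+v=s\coth(s/2)>2$. Thus $u_n<1$, and $G_n=2(n-uu_n)>0$.

In both problems, therefore, $G_n>0$. Since also $G_n\to2\varepsilon$ at infinity, every orbit escapes. Setting $\sin\alpha=L/\sqrt G$, we find the deflection

$$\Theta(L)=L\int_{G>L^2}\frac{d\ln Y^2}{\sqrt{G-L^2}}=2\int_0^{\pi/2}\kappa\,d\alpha,\qquad \kappa=\frac{d\ln Y^2}{d\ln G}. \tag{6}$$

The continuous function $\kappa$ tends to $1$ as $G\to0$ and to $0$ as $G\to\infty$. Hence $\Theta(0)=\pi$ and $\Theta(\infty)=0$.

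To control the slope, define

$$m=-\frac{d\,{\rm artanh}\,\mu}{d\ln n},\qquad \Delta=\cos^2\alpha+\mu^2\sin^2\alpha .$$

Then $d\ln G/d\ln n=2(1+\mu m)>0$ and $2\kappa-1=m/(1+\mu m)$. Along an orbit $d\mu/d\alpha=(1-\mu^2)(2\kappa-1)\cot\alpha$. It follows that

$$\pi-\Theta=\int_0^{\pi/2}F\,d\alpha,\qquad F=\frac{d}{d\alpha}\arctan(\mu\tan\alpha)+1-2\kappa=\frac1{(m+1/\mu)\Delta}. \tag{7}$$

The integrand is positive, and for small $L$ the range $1\le G\le4$ contributes at least a constant times $L$. Thus $\Theta_L(0)<0$ in both problems.

For the fixed fermion much more is true:

$$\Theta_L(L)<0\qquad\text{for all }L\ge0\text{ and }0<E<\tfrac12 . \tag{8}$$

To prove this, put $r=(1-\mu)/2=(\varepsilon-v)/2s$. As $1-v<s/2$, we have $r<1/4$. By (5), $r'/r=(nv-\varepsilon)/(\varepsilon-v)$, and $nv=(s/2)^2/\sinh^2(s/2)$ decreases from $1$. Hence $\mu$ decreases in the inner region $nv>\varepsilon$, reaches a minimum $\mu_1$, and increases in the outer region. We treat the two regions separately.

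In the inner region $m=r'/[2r(1-r)(1-v)]>0$, and

$$\frac{m'}m=\frac{(nv)'}{nv-\varepsilon}-1-\frac{r'}r+\frac{r'}{1-r}-\frac{v(n-1)}{1-v}<-1-v .$$

Also $r<v(n-1)/2s\le v/[2(1+v)]$, the last step being equivalent to $nv\le1$. Therefore

$$\frac{(1/\mu)'}m=\frac{4r(1-r)(1-v)}{(1-2r)^2}\le12r(1-v)\le\frac{6v(1-v)}{1+v}<1+v,$$

where we used $7v^2-4v+1>0$. So $m+1/\mu$ decreases. At fixed $\alpha$, $\Delta$ decreases too, and $\partial F/\partial G>0$.

In the outer region we show that $\kappa$ decreases. We have

$$\frac1\kappa-1=\frac r{1-r}(\chi-1),\qquad \chi=\frac{2s(1-v)}{vg},$$

and $\chi>2$ because here $g\le(n-1)(1-v)$. Let $\eta=1-nv$. The expansion

$$(n+v-2-2\eta)\sinh^2\frac s2=\sum_{k\ge3}\frac{(k-2)s^{2k}}{(2k)!}$$

shows that $n+v-2\ge2\eta$. This gives $g'/g=(n+v-2+2\eta)/g\le2$ and $(n-1)(1-v)\ge3\eta$. Consequently

$$\frac{\chi'}\chi=n+1-\frac\eta{1-v}-\frac{g'}g\ge\frac{2\eta}{1-v},\qquad \frac{r'}r\ge-\frac\eta{1-v},$$

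the second bound following from $\varepsilon<1$. The logarithmic derivative of $1/\kappa-1$ is thus at least $(2-\frac43)\eta/(1-v)>0$.

Now replace $\mu$ by the constant $\mu_1$ in the arctangent of (7), in the outer region only. The integral is unchanged, since the arctangent still runs continuously from $0$ to $\pi/2$. The outer integrand becomes $\mu_1/\Delta(\mu_1)+1-2\kappa$. It joins the inner one continuously at $m=0$, and it too has a positive $G$-derivative. As $G=L^2/\sin^2\alpha$, Fatou's lemma applied to difference quotients proves (8).

Call a collision *regular* if the outgoing direction has an invertible derivative with respect to the impact vector. By (8), each direction other than the forward one is reached by exactly one collision with a fixed fermion, and that collision is regular. Head-on collisions of a mobile pair below the barrier are regular as well.

The passage to more fermions uses a locality estimate. Suppose that momenta are bounded and all distances exceed $\rho\ell$, with $\rho$ fixed and $\ell$ large, except for one pair whose $s$ is bounded away from zero. The normalized overlap matrix is then uniformly invertible. Overlaps and kinetic matrix elements between distant packets are $O(e^{-c\ell^2})$, as are their derivatives. So (1) differs by that amount from the isolated two-body problem plus free motion. Gronwall's inequality loses only a factor $e^{C\ell}$ over times $O(\ell)$. The corresponding flows thus agree in $C^3$ up to $O(e^{-c\ell^2})$, with a smaller $c$. On paths receding from a fixed target the errors have Gaussian decay and are integrable.

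For a fixed target with $E<1/2$ these assumptions hold on the whole energy shell. Momenta are bounded by (2). Near a target packet $\phi_j$, replace the projectile by its normalized component orthogonal to $\phi_j$. By the mean value theorem, its distant matrix elements remain $O(e^{-c\ell^2})$ as $s\to0$. Hence $H$ is close to $1/2$ for small $s$, and the shell avoids that region.

We can now give the first result. Fix $M\ge2$ points $C_j$, no three collinear, and hold fermions at rest at $\ell C_j$. For a planar beam, let $N(t)$ be the measure of the impact parameters whose orbits spend longer than $t$ in a large disc containing the target. The sign $\asymp$ means equality within constant factors, which may depend on $\ell$.

**(A)** *Let $0<E<1/2$. For all sufficiently large $\ell$, the bounded orbits form a uniformly hyperbolic set. They correspond one to one to the doubly infinite sequences of centres without immediate repetition. If $d=2$, $M\ge3$ and the beam is parallel to no line joining two centres, the trapped impact parameters form a Cantor set of dimension $D=\ln(M-1)/[\ln\ell+O(1)]$. Moreover $N(t)\asymp e^{-\gamma t}$ at large times, with $\gamma>0$.*

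Surround the centres by balls of radius $\rho\ell$. For small $\rho$, a flight between two balls avoids the others, and no line of the beam meets two balls. A particle arriving from a ball or from the beam must turn through a minimum angle to reach another ball. Since $\Theta(\infty)=0$, its impact parameter is then at most some $b_0$ independent of $\ell$. The outgoing line obeys the same bound. By (3) each visit lasts a time $O(\ell)$, so a bounded orbit makes infinitely many such visits in both time directions.

Describe a flight from $i$ to $j$ by its line of motion at the midplane. Let $\xi$ and $\beta$ be the transverse offsets of this line at the two centres. Every bounded orbit stays in the boxes $|\xi|,|\beta|\le b_0+1$. The slope of the line is $\theta=(\beta-\xi)/\ell d_{ij}$, where $d_{ij}=|C_i-C_j|$. Up to the exponentially small errors, the next flight, from $j$ to $k$, has

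$$\xi_+=J(\theta,\beta),\qquad \beta_+=\xi_++\ell d_{jk}\,\Phi(\theta,\beta). \tag{9}$$

Here $J$ and $\Phi$ are the outgoing offset and slope for a single centre.

A regular collision supplies a point $\beta_*$ at which $\Phi(0,\beta_*)=0$ and $\partial_\beta\Phi$ is invertible. Divide the second equation of (9) by $\ell$ and apply the implicit function theorem. The result is

$$\beta=\beta_*+\ell^{-1}U_1(\xi,\beta_+),\qquad \xi_+=J(0,\beta_*)+\ell^{-1}U_2(\xi,\beta_+), \tag{10}$$

with $U_1,U_2$ bounded in $C^2$. By (8), $\beta_*$ is unique. Compactness then shows that, for large $\ell$, every transition between boxes has this form.

For a prescribed sequence of centres, (10) is a contraction in the supremum norm, so it defines exactly one orbit. Differentiation gives

$$|\delta\beta|+|\delta\xi_+|\le C\ell^{-1}\left(|\delta\xi|+|\delta\beta_+|\right).$$

The cone $|\delta\xi|\le|\delta\beta|$ is therefore mapped strictly into itself and expanded by a factor of order $\ell$. The complementary cone behaves likewise backwards in time. This proves uniform hyperbolicity.

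For the beam we follow the thermodynamic approach, as in Ref. [4]. Equation (9) with $\theta=0$ maps the beam onto a curve crossing each box within the expanding cone, and (10) preserves such curves. The impact parameters following a finite itinerary $w$ through the boxes thus form an interval $I_w$. An orbit that leaves the boxes escapes within a time $O(\ell)$.

Let $\varphi$ be the logarithmic expansion in one step and $\tau$ the duration of the step. Both are Hölder functions of the sequence, and (9) gives

$$\varphi=\ln(\ell d_{jk}\sigma)+O(\ell^{-1}),\qquad \tau=\frac{\ell(d_{ij}+d_{jk})}{2\sqrt{2E}}+O(1), \tag{11}$$

where $\sigma=\sqrt{2E}\,|\Theta_L|$ at the relevant turn. By bounded distortion, $|I_w|\asymp e^{-S_w\varphi}$, where $S_w$ denotes the sum along $w$. The elapsed time differs from $S_w\tau$ by a bounded amount.

For $M\ge3$ the shift is mixing. Every Hölder function $\psi$ then has a pressure $\mathcal P(\psi)$ and an invariant probability measure $\nu$ satisfying [10]

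$$\nu[w]\asymp e^{S_w\psi-|w|\mathcal P(\psi)},\qquad h(\nu)+\int\psi\,d\nu=\mathcal P(\psi),$$

where $h$ is the entropy. Define $D$ and $\gamma$ by $\mathcal P(-D\varphi)=0$ and $\mathcal P(\gamma\tau-\varphi)=0$. The first measure obeys $\nu[w]\asymp|I_w|^D$, so $D$ is both the Hausdorff and the box dimension. Its stated value follows from (11) and $\mathcal P(0)=\ln(M-1)$. The second measure obeys $\nu[w]\asymp|I_w|e^{\gamma S_w\tau}$. Summing over the itineraries for which $S_w\tau$ first exceeds $t$ gives $N(t)e^{\gamma t}\asymp1$. Finally $\gamma>0$, because $D<1$. This proves (A).

For an equilateral triangle of side $\ell$, each flight has two continuations, with deflections $\pi$ and $2\pi/3$. Let $\sigma_0$ and $\sigma_1$ be their slopes, given by the quadrature (6). A function with values $\psi_0,\psi_1$ on these two turns has pressure $\ln(e^{\psi_0}+e^{\psi_1})$. Hence

$$(\ell\sigma_0)^{-D}+(\ell\sigma_1)^{-D}=1+O(\ell^{-1}),$$

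$$\gamma=\frac{\sqrt{2E}}\ell\,\ln\!\Big(\frac{\ell\sigma_0\sigma_1}{\sigma_0+\sigma_1}\Big)\left[1+O(\ell^{-1})\right],\qquad \lambda=\frac{\sqrt{2E}}\ell\left[\ln\ell+O(1)\right]. \tag{12}$$

Here $\lambda=\int\varphi\,d\nu/\int\tau\,d\nu$ is the Lyapunov exponent of the second measure. The Kantz–Grassberger relation [11] $\gamma=\lambda(1-D_1)$ holds exactly, with the information dimension $D_1=h(\nu)/\int\varphi\,d\nu$. This is the precise form of the decay law tested in Ref. [1].

Below the barrier, two distant fermions trap only a single orbit. The situation changes as soon as the barrier is passed.

**(B)** *Let $d=2$ and $2E=1+\delta$, with $\delta>0$ sufficiently small. For all large $\ell$, each target fermion is encircled by an elliptic periodic orbit, so the trapped set is not hyperbolic. Two target fermions already support a horseshoe, with arbitrarily many symbols if $\ell$ is large enough.*

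For the fixed fermion, the right side of (4) is $v\mu^2-n_s\mu+1-v$. At small $s$ its roots are $\mu=s+O(s^2)$ and $\mu=\frac12-\frac7{12}s+O(s^2)$. Since $s\mu=n-1-\delta$,

$$G'=\frac{2n^2v}{s^2}\Big[\frac s2+O(s^2)-\delta\Big]\Big[\frac{2s^2}3+O(s^3)-\delta\Big], \tag{13}$$

with analytic remainders independent of $\delta$. Thus $G$ has a nondegenerate maximum at $s_-\simeq2\delta$ and a nondegenerate minimum at $s_+\simeq\sqrt{3\delta/2}$, where $G\simeq3/4$. Beyond $s_+$ it increases: Eq. (13) covers $s$ up to a small fixed value, and above that value $g$ and $\mu$ are positive as before. By (3), both critical points are circular orbits.

At $s_-$ we have $u_n=n/u$. The angular frequency in (3) is $L/2u$, and the squared radial frequency is $-G_{nn}/2=G/u^2+uu_{nn}$. Since $f\simeq2(n-1)$, we find $u\simeq2\delta$, $u_{nn}\simeq-\delta^{-2}$ and $G\simeq1$. The squared ratio of radial to angular frequency is therefore

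$$4\left(1+u^3u_{nn}/G\right)=4\left[1-8\delta+o(\delta)\right].$$

The Floquet multipliers are nonreal and of modulus one. By the locality estimate and area preservation, this orbit persists and stays elliptic in the presence of the other centres.

Near $s_+$ write $G=G(s_+)+x^2$ and $L^2=G(s_+)+x_0^2$. The singular part of (6) is

$$L\int_{x_0}^{x_1}\frac{q(x)\,dx}{\sqrt{x^2-x_0^2}},\qquad q=\frac{d\ln Y^2}{dx}.$$

Here $q(0)\ne0$, because $g(s_+)\simeq-3\delta/4$. Substituting $x=x_0\cosh t$ and differentiating gives $x_0\,d\Theta/dx_0\to-\sqrt{G(s_+)}\,q(0)$ as $x_0\to0$. So $\Theta$ diverges with nonvanishing slope, and infinitely many regular collisions have $\Theta\equiv\pi\pmod{2\pi}$.

Choose any finite number of these collisions and enlarge the boxes to contain them. Equation (10) applies to each, so a particle shuttling between two centres can choose freely among them at every visit. This proves (B). Chaos with two centres is familiar for attractive wells [12]; here it comes from exclusion alone.

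We finally remove the target. All $A$ fermions now move according to (1) in a periodic box of side $\ell$, each packet being summed over its images. Translation invariance conserves the total momentum, which we set to zero. States differing by a translation or by relabelling are identified.

**(C)** *Let $d=2$ or $3$, $A\ge2$, and let the total energy satisfy $0<E<1/2$. For all sufficiently large $\ell$, the flow has a compact, uniformly hyperbolic invariant set on which a return map is conjugate to the full shift on four symbols. The topological entropy is positive, and this set has $d(A-1)-1$ unstable directions, the most that the conservation laws allow.*

We first construct a periodic motion of point particles on the unit torus, in the variables $y_i=R_i/\ell$ and the time $t/\ell$. For $d=3$ it lies in a coordinate plane. Take coprime positive integers $k_1,k_2$ with $k_1k_2\ge A-1$, and set $k^\pm=(k_1,\pm k_2)$. Choose them so that the angle between $k^+$ and $k^-$, and its supplement, are regular values of the pair deflection at energy $E$. This is possible because the available angles are dense, while by Sard's theorem and the limits of $\Theta$ the critical values form a closed null subset of $(0,\pi)$.

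Let $V^\pm=\sqrt E\,k^\pm/|k^\pm|$. Two particles leave the origin with velocities $\pm V^+$ and meet at $k^+/2$. There they turn to $\pm V^-$, meet again at the origin, and turn back to $\pm V^+$. Their two closed tracks cross at $2k_1k_2$ points, namely the two meeting points and $k_1k_2-1$ pairs $\pm y$.

Place the other $A-2$ particles at rest, each at one point of a different pair. Every such site is struck head-on once along each track, and the arriving particle replaces the resting one. These collisions have relative energy $E/4$. All collisions in the chain are binary, regular and at distinct times.

At each of the two turning collisions, a given fermion may leave along either outgoing branch. The two choices require different impact vectors but give *the same chain of identical point particles*. They will be the symbols.

Before the $k$-th collision choose a local section of the reduced energy shell. As coordinates take $x_k=(b,\hat x)$, where $b$ is the scaled impact vector of the colliding pair. Regularity lets us put $b=\beta(\omega,\hat x)/\ell$. Here $\beta$ is the impact vector that produces the outgoing relative direction $\omega$ for the momenta at $(0,\hat x)$. At a turning collision, the symbol selects one of the two functions $\beta$ belonging to $\pm\omega$.

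With $\zeta_k=(\omega,\hat x)$, passage through the collision takes the form $x_k=\mathcal I_k(\zeta_k)$, $x_{k+1}=\mathcal O_k(\zeta_k)$. Orbits are the solutions of

$$\mathcal O_k(\zeta_k)-\mathcal I_{k+1}(\zeta_{k+1})=0 . \tag{14}$$

The unscaled offsets and time delays of a two-body collision are smooth and bounded. Together with the locality estimate, this shows that $\mathcal I_k$ and $\mathcal O_k$ converge in $C^2$ as $\ell\to\infty$, with error $O(\ell^{-1})$. Their limits describe elastic point collisions and do not depend on the symbols.

We claim that the limiting linearization of (14) at our chain is invertible on bounded sequences. Its coefficients are periodic, so the Bloch transform reduces it to square matrices depending analytically on a phase. If none of these is singular, the inverse is a convolution with an exponentially decaying kernel. It therefore suffices to exclude solutions that reproduce themselves after one period up to a phase factor.

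Such a solution is a complex first-order variation of the chain. Consider the quadratic form

$$W={\rm Re}\sum_i\overline{\delta y_i}\cdot\delta P_i .$$

Total momentum and energy are fixed, so $W$ is unaffected by translations in space and time. It is thus periodic. Between collisions $\dot W=\sum_i|\delta P_i|^2$. If a collision is displaced by $(\delta t,\delta y)$, each line through it is displaced by $\delta y_i=\delta y-P_i\,\delta t$. Conservation of the momentum and energy of the pair then makes $W$ continuous at the collision. Being periodic and nondecreasing, $W$ is constant, and all $\delta P_i$ vanish.

Every line is therefore displaced parallel to itself, and a moving line keeps its displacement through a head-on collision. The displacements of the two moving lines determine $(\delta t,\delta y)$ at a turning collision, so all turning collisions are shifted equally. Remove this common shift by a translation. The moving lines are now undisplaced. Each resting particle must then be displaced both along $V^+$ and along $V^-$, hence not at all. The variation vanishes, which proves the claim.

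For large $\ell$ the implicit function theorem now applies to (14), uniformly in the symbol sequence. It gives a unique nearby orbit for each sequence. Different sequences have different impact vectors, and uniqueness and compactness make the coding a homeomorphism. There are two binary choices per period, hence four symbols.

At finite $\ell$ the maps $\mathcal I_k$ are diffeomorphisms. Along each of these orbits, the inhomogeneous variational equation thus has a unique bounded solution for every bounded forcing, with a uniform bound. This property is equivalent to a uniform exponential splitting into stable and unstable subspaces [13]. The sections are symplectic and have dimension $2[d(A-1)-1]$, so half of these directions are unstable. This completes the proof of (C).

The question posed at the outset thus has an affirmative answer. Without antisymmetrization every trajectory considered here would be a straight line. With it, a dilute target scatters hyperbolically at all energies below the Pauli barrier, elliptic motion and horseshoes coexist just above it, and chaotic orbits exist in a gas with no external field.

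Three limits of these results should be kept in mind. The required size of $\ell$ depends on the energy, geometry and particle number and has not been evaluated, so the particular value $\ell=4$ used in Ref. [1] is not certified. Statement (C) provides a chaotic invariant set and does not assert ergodicity. Finally, all three statements concern the classical model with fixed widths; packets that are allowed to spread follow the exact free quantum evolution.
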